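\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\newcommand{\oconv}{\operatorname{\overline{conv}}}

\begin{document}

\title[A Short Proof of Convergence to the Crinkled Subordinator]{Random Walks in High Dimensions:\\ A Short Proof of Convergence to the Crinkled Subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
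Kabluchko, Marynych and Raschel proved that a random walk in growing dimension with heavy-tailed, asymptotically orthogonal steps converges in distribution, as a random metric space, to the closed range of a crinkled subordinator. We give a short proof of their theorem under the original assumptions. Conditioning on the number of large steps reduces the problem to the convergence of a Gram matrix of fixed size. Neither convergence of point processes nor a Skorokhod representation is needed. The same argument gives convergence of the paths and of their convex hulls in the Hausdorff distance up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

We work in the real Hilbert space $\ell^2$, with norm $\|\cdot\|_2$, inner product $\langle\cdot,\cdot\rangle_2$, metric $\rho_2$ and standard basis $(e_k)_{k\in\N}$, and we view $\R^d$ as the subspace spanned by $e_1,\ldots,e_d$. For each $d\in\N$, take independent identically distributed (i.i.d.)\ random vectors $X^{(d)},X^{(d)}_1,X^{(d)}_2,\ldots$ in $\R^d$ and put
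\[
S^{(d)}_0:=0,\qquad S^{(d)}_k:=X^{(d)}_1+\cdots+X^{(d)}_k,\quad k\in\N.
\]
The number of steps is governed by positive integers $n=n(d)$, which tend to infinity with $d$ at an arbitrary rate.

What shape does the set of visited points take as $d\to\infty$? For a class of centered, square-integrable steps, Kabluchko and Marynych~\cite{KM} found a deterministic limit. It is the Wiener spiral, that is, the interval $[0,1]$ with the metric $\sqrt{|t-s|}$. For heavy-tailed steps, Kabluchko, Marynych and Raschel~\cite{KMR} showed that the limit is random. It is the closed range of a \emph{crinkled subordinator}, a pure-jump process in $\ell^2$ with mutually orthogonal jumps. Their result is Theorem~\ref{thm:main} below, and our aim is to prove it more simply.

The proof in~\cite{KMR} first discards the small steps, and most of its work concerns the large ones. The point process of times and squared lengths of the steps is shown to have a Poisson limit. An extension of Skorokhod's representation theorem makes this convergence almost sure while retaining the underlying vectors. The atoms are then matched, and the distortion of the matching is estimated, which takes a union bound over all pairs of steps and a second truncation. Jin~\cite{Jin} follows the same route for bridges. Jin and Molchanov~\cite{JM} treat $\ell^p$-metrics and partial maxima, under different assumptions, by truncation and a coupling of the large steps.

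This analysis of the large steps can be bypassed. The set of visited points does not record the times at which the large steps occur, only their order. Given that there are $m$ of them, they form an i.i.d.\ sample of size $m$, and the isometry class of their path is a continuous function of their $m\times m$ Gram matrix. The assumptions say, almost verbatim, that this matrix converges in distribution to a diagonal one. Since a binomial number of large steps becomes a Poisson number in the limit, the crinkled subordinator appears at once.

The truncation, and the estimates which justify it, are taken from~\cite{KMR}. They are short, and we prove them again. The description of exceedances as an i.i.d.\ sample of binomial size is classical in extreme value theory; see~\cite{Reiss}. The idea of describing a fixed number of high-dimensional vectors up to rotation, through their lengths and mutual angles, is familiar from Hall, Marron and Neeman~\cite{HMN}. Our contribution is to combine these two ideas so as to replace the main part of the proof in~\cite{KMR}. Only textbook results are used without proof.

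\section{Assumptions, definitions and main results}

\subsection{Assumptions}

Write $\Theta^{(d)}_i:=X^{(d)}_i/\|X^{(d)}_i\|_2$ for the direction of a nonzero step. Let $(a(k))_{k\in\N}$ be positive constants, and let $\nu$ be a measure on $(0,\infty]$ with
\begin{equation}\label{eq:levy}
\nu(\{\infty\})=0,\qquad \int_{(0,\infty)}\min(1,y)\,\nu({\rm d}y)<\infty.
\end{equation}
The following are the hypotheses of~\cite{KMR}.
\begin{enumerate}[label={\rm(\alph*)},ref=(\alph*)]
\item\label{a} As $d\to\infty$,
\begin{equation}\label{eq:vague}
n\,\PP\{\|X^{(d)}\|_2^2/a(n)\in\cdot\}\longrightarrow\nu\quad\text{vaguely on }(0,\infty].
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\lim_{s\to0+}\limsup_{d\to\infty}\frac{n}{a(n)}\E\Bigl(\|X^{(d)}\|_2^2\ind_{\{\|X^{(d)}\|_2^2\le sa(n)\}}\Bigr)=0.
\end{equation}
\item\label{b} For all $s>0$ and $\varepsilon>0$,
\begin{equation}\label{eq:orth}
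\lim_{d\to\infty}\PP\Bigl\{|\langle\Theta^{(d)}_1,\Theta^{(d)}_2\rangle_2|>\varepsilon\Bigm|\|X^{(d)}_1\|_2^2\ge sa(n),\ \|X^{(d)}_2\|_2^2\ge sa(n)\Bigr\}=0.
\end{equation}
\item\label{c} The truncated means satisfy
\begin{equation}\label{eq:mean}
\lim_{s\to0+}\limsup_{d\to\infty}\frac{n}{\sqrt{a(n)}}\Bigl\|\E\Bigl(X^{(d)}\ind_{\{\|X^{(d)}\|_2^2\le sa(n)\}}\Bigr)\Bigr\|_2=0.
\end{equation}
\end{enumerate}
The measure $\nu$ may be finite or even zero, and it may have atoms. We use~\eqref{eq:orth} only when the conditioning event has positive probability for all large $d$.

\subsection{The crinkled subordinator}

Let $\mathcal P=\sum_k\delta_{(x_k,y_k)}$ be a Poisson process on $[0,\infty)\times(0,\infty)$ with intensity ${\rm d}x\,\nu({\rm d}y)$. By~\eqref{eq:levy}, the sums $\sum_{k:\,x_k\le t}y_k$, $t\ge0$, are a.s.\ finite. Following~\cite{KMR}, define the crinkled subordinator and its closed range on $[0,T]$ by
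\[
\mathcal C_\nu(t):=\sum_{k:\,x_k\le t}\sqrt{y_k}\,e_k,\qquad
\cR_\nu(T):={\rm cl}\,\{\mathcal C_\nu(t):0\le t\le T\}\subset\ell^2.
\]
The set $\cR_\nu(T)$ is a.s.\ compact, as will be seen in the proof of~\eqref{eq:limit} below.

\subsection{Main results}

Consider the rescaled set of visited points
\[
\cM^{(d)}_k:=\bigl\{S^{(d)}_j/\sqrt{a(n)}:j=0,\ldots,k\bigr\}.
\]
The modes of convergence are recalled in Section~\ref{sec:metrics}.

\begin{theorem}[Kabluchko, Marynych and Raschel~\cite{KMR}]\label{thm:main}
Under~\ref{a}, \ref{b} and~\ref{c}, for every $T>0$,
\[
\bigl(\cM^{(d)}_{\lfloor nT\rfloor},\rho_2\bigr)\Longrightarrow\bigl(\cR_\nu(T),\rho_2\bigr),\qquad d\to\infty,
\]
weakly on the Gromov--Hausdorff space of compact metric spaces.
\end{theorem}

\subsection{Compact subsets of \texorpdfstring{$\ell^2$}{l2} and their convergence}\label{sec:metrics}

The Hausdorff distance $d_H(A,B)$ is the infimum of all $r>0$ such that each of the sets $A$, $B$ lies in the $r$-neighborhood of the other. The Gromov--Hausdorff distance $d_{GH}$ between two compact metric spaces is the infimum of $d_H$ over their isometric copies in a common metric space. It is a metric on isometry classes; see~\cite[Chapter~7]{BBI}. Let $\cK(\ell^2)$ be the family of nonempty compact subsets of $\ell^2$. All we need to know about $d_{GH}$ is that $d_{GH}\le d_H$ on $\cK(\ell^2)$, which is clear from the definition.

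If only isometric copies inside $\ell^2$ are allowed in the infimum, one obtains the \emph{Hausdorff distance up to isometry} $d_\sim$ of~\cite{KM}. It is a metric on the isometry classes $[K]$ of sets $K\in\cK(\ell^2)$, and again $d_\sim([A],[B])\le d_H(A,B)$. In~\cite{KMR}, the next statement is deduced from Theorem~\ref{thm:main} through a theorem of~\cite{KM} on the equivalence of the two topologies. Our argument gives it directly. We write $\conv$ and $\oconv$ for the convex hull and its closure.

\begin{cor}\label{cor}
Under~\ref{a}, \ref{b} and~\ref{c}, for every $T>0$,
\[
[\cM^{(d)}_{\lfloor nT\rfloor}]\Longrightarrow[\cR_\nu(T)]
\quad\text{and}\quad
[\conv\cM^{(d)}_{\lfloor nT\rfloor}]\Longrightarrow[\oconv\cR_\nu(T)],\qquad d\to\infty,
\]
weakly with respect to $d_\sim$.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}

Suppressing the dependence on $d$, put
\[
N:=\lfloor nT\rfloor,\qquad Y_i:=X^{(d)}_i/\sqrt{a(n)},\qquad \cM:=\cM^{(d)}_N,\qquad \cR:=\cR_\nu(T).
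\]
Call $F:\cK(\ell^2)\to\R$ a \emph{test function} if it is bounded, takes equal values on isometric sets, and satisfies $|F(A)-F(B)|\le d_H(A,B)$. Every bounded $1$-Lipschitz function on the Gromov--Hausdorff space defines a test function. On any metric space, weak convergence of probability measures is equivalent to convergence of the integrals of bounded Lipschitz functions~\cite[Theorem~13.16]{Klenke}. So it is enough to prove that, for every test function $F$,
\begin{equation}\label{eq:goal}
\lim_{d\to\infty}\E F(\cM)=\E F(\cR).
\end{equation}

Given $s>0$, call the step $Y_i$ \emph{large} if $\|Y_i\|_2^2>s$. Keeping only the large steps and the large jumps gives the a.s.\ finite sets
\[
\cM(s):=\Bigl\{\sum_{i=1}^{k}Y_i\ind_{\{\|Y_i\|_2^2>s\}}:0\le k\le N\Bigr\},\qquad
\cR(s):=\Bigl\{\sum_{k:\,x_k\le t,\ y_k>s}\sqrt{y_k}\,e_k:0\le t\le T\Bigr\}.
\]
We shall show that
\begin{gather}
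\lim_{d\to\infty}\E F(\cM(s))=\E F(\cR(s))\quad\text{whenever }\nu(\{s\})=0,\label{eq:large}\\
\lim_{s\to0+}\E\,d_H(\cR,\cR(s))=0,\label{eq:limit}\\
\lim_{s\to0+}\limsup_{d\to\infty}\E\,d_H(\cM,\cM(s))=0.\label{eq:small}
\end{gather}
Then~\eqref{eq:goal} follows from
\[
|\E F(\cM)-\E F(\cR)|\le\E\,d_H(\cM,\cM(s))+|\E F(\cM(s))-\E F(\cR(s))|+\E\,d_H(\cR,\cR(s))
\]
by letting first $d\to\infty$ and then $s\to0+$, avoiding the at most countably many atoms of $\nu$.

\vspace{3mm}
\noindent{\sc Proof of~\eqref{eq:large}.}
For $v_1,\ldots,v_m\in\ell^2$, put $\Path(v_1,\ldots,v_m):=\{0,v_1,v_1+v_2,\ldots,v_1+\cdots+v_m\}$, which is $\{0\}$ if $m=0$.

\begin{lemma}\label{lem:gram}
For each $m\in\N$ there is a bounded continuous function $\Phi$ on the positive semidefinite $m\times m$ matrices such that $F(\Path(v_1,\ldots,v_m))=\Phi(G)$ for all $v_1,\ldots,v_m\in\ell^2$, where $G=(\langle v_i,v_j\rangle_2)_{i,j\le m}$.
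\end{lemma}

\begin{proof}
Set $\Phi(G):=F(\Path(G^{1/2}e_1,\ldots,G^{1/2}e_m))$. The vectors $G^{1/2}e_i$ have the same inner products as the $v_i$, so the two paths are isometric and $F$ agrees on them. The positive semidefinite square root is continuous: if $G_j\to G$, then the matrices $G_j^{1/2}$ are bounded, and each of their limit points is positive semidefinite with square $G$, hence equals $G^{1/2}$. As $F$ is $d_H$-continuous, $\Phi$ is continuous.
\end{proof}

Put $p:=\PP\{\|Y_1\|_2^2>s\}$ and $\lambda:=\nu(s,\infty)<\infty$. Vague convergence implies convergence on relatively compact sets with null boundary, so~\eqref{eq:vague} gives
\begin{equation}\label{eq:tails}
\lim_{d\to\infty}n\,\PP\{\|Y_1\|_2^2>x\}=\lim_{d\to\infty}n\,\PP\{\|Y_1\|_2^2\ge x\}=\nu(x,\infty)\quad\text{if }x>0,\ \nu(\{x\})=0.
\end{equation}
In particular, $Np\to T\lambda$. If $\lambda=0$, then $\cR(s)=\{0\}$ a.s.\ and $\PP\{\cM(s)\ne\{0\}\}\le Np\to0$, so~\eqref{eq:large} holds. Assume now that $\lambda>0$, so that $p>0$ for large $d$. Let $Z_1,Z_2,\ldots$ be i.i.d.\ with the conditional law of $Y_1$ given $\|Y_1\|_2^2>s$, and let $\eta_1,\eta_2,\ldots$ be i.i.d.\ with law $\lambda^{-1}\nu(\cdot\cap(s,\infty))$.

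Given the set of indices $i\le N$ at which the step is large, the large steps are independent copies of $Z_1$. The set $\cM(s)$ is their path, so
\begin{equation}\label{eq:binomial}
\E F(\cM(s))=\sum_{m=0}^{N}\binom Nm p^m(1-p)^{N-m}\,\E F(\Path(Z_1,\ldots,Z_m)).
\end{equation}
The number of atoms of $\mathcal P$ in $[0,T]\times(s,\infty)$ is Poisson with mean $T\lambda$. Given this number, the atoms form an i.i.d.\ sample in which the time is uniform on $[0,T]$ and independent of the second coordinate, and the latter has the law of $\eta_1$. The second coordinates therefore remain i.i.d.\ when sorted by time. Since relabeling the basis vectors is an isometry,
\begin{equation}\label{eq:poisson}
\E F(\cR(s))=\sum_{m=0}^{\infty}{\rm e}^{-T\lambda}\frac{(T\lambda)^m}{m!}\,\E F(\Path(\sqrt{\eta_1}\,e_1,\ldots,\sqrt{\eta_m}\,e_m)).
\end{equation}
The binomial weights in~\eqref{eq:binomial} converge to the Poisson weights in~\eqref{eq:poisson}, termwise and hence, by Scheff\'e's lemma, in total variation. As $F$ is bounded, it remains to prove convergence of the expectations for each fixed $m\ge1$. By Lemma~\ref{lem:gram}, this follows from
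\begin{equation}\label{eq:gram}
\bigl(\langle Z_i,Z_j\rangle_2\bigr)_{i,j\le m}\Longrightarrow\diag(\eta_1,\ldots,\eta_m),\qquad d\to\infty.
\end{equation}

The diagonal entries $\|Z_i\|_2^2$ are independent, and by~\eqref{eq:tails} each converges in distribution to $\eta_1$. For $i\ne j$ and $\varepsilon>0$, the probability
\[
\PP\bigl\{|\langle Z_i,Z_j\rangle_2|>\varepsilon\|Z_i\|_2\|Z_j\|_2\bigr\}
\]
is at most $(\PP\{\|Y_1\|_2^2\ge s\}/p)^2$ times the conditional probability in~\eqref{eq:orth}. The first factor tends to $1$ by~\eqref{eq:tails}, and the second tends to $0$. Since the norms $\|Z_i\|_2$ are tight, $\langle Z_i,Z_j\rangle_2\to0$ in probability. Slutsky's lemma now gives~\eqref{eq:gram}, and with it~\eqref{eq:large}.

\vspace{3mm}
\noindent{\sc Proof of~\eqref{eq:limit}.}
Compare the points of $\cR$ and $\cR(s)$ which belong to the same time $t$. By Pythagoras' theorem,
\[
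d_H(\cR,\cR(s))^2\le\sum_{k:\,x_k\le T,\ y_k\le s}y_k.
\]
The right-hand side has expectation $T\int_{(0,s]}y\,\nu({\rm d}y)$, which tends to $0$ as $s\to0+$ by~\eqref{eq:levy}. This proves~\eqref{eq:limit}. Being monotone in $s$, the right-hand side also tends to $0$ a.s. Thus the closed set $\cR$ is an a.s.\ Hausdorff limit of finite random sets, and so it is compact and measurable.

\vspace{3mm}
\noindent{\sc Proof of~\eqref{eq:small}.}
Put $U_i:=Y_i\ind_{\{\|Y_i\|_2^2\le s\}}$ and $W_k:=\sum_{i=1}^k(U_i-\E U_i)$. Comparing the points of $\cM$ and $\cM(s)$ with the same index, we get
\[
d_H(\cM,\cM(s))\le\max_{0\le k\le N}\|U_1+\cdots+U_k\|_2\le N\|\E U_1\|_2+\max_{0\le k\le N}\|W_k\|_2.
\]
Doob's $L^2$-inequality for the nonnegative submartingale $(\|W_k\|_2)_{k\ge0}$ gives
\[
\E\max_{0\le k\le N}\|W_k\|_2^2\le4\,\E\|W_N\|_2^2\le4N\,\E\|U_1\|_2^2.
\]
Therefore
\[
\E\,d_H(\cM,\cM(s))\le Tn\|\E U_1\|_2+2\bigl(Tn\,\E\|U_1\|_2^2\bigr)^{1/2},
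\]
and~\eqref{eq:small} follows from~\eqref{eq:mean} and~\eqref{eq:second}. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proof of Corollary~\ref{cor}}

Let $f$ be bounded and $1$-Lipschitz with respect to $d_\sim$. In view of~\eqref{eq:goal}, it suffices to check that $K\mapsto f([K])$ and $K\mapsto f([\oconv K])$ are test functions. For the first, this is the inequality $d_\sim\le d_H$.

For the second, recall that the closed convex hull of a compact subset of $\ell^2$ is compact. Also, $d_H(\oconv A,\oconv B)\le d_H(A,B)$, because neighborhoods of convex sets are convex. Finally, let $J:A\to B$ be an isometry. The identity
\[
\Bigl\|\sum_ic_iv_i\Bigr\|_2^2=-\frac12\sum_{i,j}c_ic_j\|v_i-v_j\|_2^2,\qquad\text{valid when }\sum_ic_i=0,
\]
shows that $\sum_it_iv_i\mapsto\sum_it_iJ(v_i)$ is a well-defined isometry from $\conv A$ onto $\conv B$. It extends to the closures, so $[\oconv A]=[\oconv B]$.\qed

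\end{document}
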